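\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Chains as Kropina geodesics: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheng, Marugame, Matveev and Montgomery showed that the chains of a CR manifold are the geodesics of a Kropina metric, and that a Kropina metric with non-integrable kernel is determined by an open family of its geodesics, up to a constant factor and a closed 1-form. We derive the first theorem from a one-line factorization of the Fefferman metric, and the second from the fact that a matrix has finitely many eigenvalues. The proofs apply in all dimensions and signatures. We also give a short proof of their global connectivity theorem, and an example showing that its local counterpart fails for general Kropina metrics.
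\end{abstract}

\maketitle

\section{Introduction}

A non-degenerate CR manifold $(M,H,J)$ carries a distinguished family of curves transverse to its contact distribution $H$, the \textit{chains}. Following \cite{Fef,Lee1,CMMM}, we define them as projections of null geodesics of the Fefferman metric; see Section \ref{sec:cr}.

A \textit{Kropina metric} on a manifold $M$ is a Lagrangian
\[
F(\xi)=\frac{g(\xi,\xi)}{\omega(\xi)},
\]
where $\omega$ is a nowhere vanishing 1-form and $g$ is a symmetric 2-tensor whose restriction to $H=\ker\omega$ is non-degenerate, of any signature. Its \textit{geodesics} are the solutions $\gamma$ of the Euler--Lagrange equation along which $\omega(\dot\gamma)\ne0$. Since $F(\lambda\xi)=\lambda F(\xi)$ for all real $\lambda\neq0$, they may be reparameterized freely. Throughout, manifolds are connected and all data are smooth.

The purpose of this note is to simplify the proofs of the results of Cheng, Marugame, Matveev and Montgomery \cite{CMMM}. The numbered statements of this introduction are theirs, and we keep their numbering. The main one is the following.

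\begin{theorem}\label{thm:chains}
On a non-degenerate CR manifold with contact form $\theta$, the chains are locally the geodesics of a Kropina metric $g/\theta$, given by \eqref{eq:Ftheta} below. One metric serves on all of $M$ if $c_1(T^{1,0}M)=0$ in $H^2(M;\R)$, in particular if $\theta$ is pseudo-Einstein.
\end{theorem}

This is a case of Fermat's principle for a null Killing field; see \cite{Per} for the principle in general relativity, and \cite[Theorem 5.5]{CJS} for Lorentzian Kropina lifts. We use the same null lift as these authors. The proof in \cite{CMMM} then computes the partial derivatives of two Lagrangians and compares them. We observe instead that the difference of the two Lagrangians is a product of two functions, both vanishing along the curve, so that nothing has to be computed.

The second theorem recovers the metric from its geodesics. As in \cite{CMMM}, a family of curves is \textit{sufficiently big} if at each point $p$ their velocities fill a set with non-empty interior in $T_pM$. Two Kropina metrics are \textit{projectively equivalent} if their common geodesics form a sufficiently big family.

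\begin{theorem}\label{thm:rigid}
Let $F=g/\omega$ and $\widehat F=\widehat g/\widehat\omega$ be projectively equivalent Kropina metrics, and let $\omega\wedge d\omega\ne0$ on a dense set. Then $\omega$ is a nowhere vanishing multiple of $\widehat\omega$, and $\widehat F=cF+\beta$ with a constant $c\ne0$ and a closed 1-form $\beta$.
\end{theorem}

\begin{corollary}\label{cor:cr}
If two non-degenerate CR structures $(H,J)$ and $(\widehat H,\widehat J)$ share a sufficiently big family of chains, then $\widehat H=H$ and $\widehat J=\pm J$.
\end{corollary}

The corollary extends theorems of Cheng \cite{Cheng} and of \v{C}ap and \v{Z}\'adn\'ik \cite{CZ}. Its analogue in Lagrangian contact geometry \cite{MFMZ} also rests on Theorem \ref{thm:rigid}.

From \cite{CMMM} we keep the idea that the geodesic equation has a pole along $H$. There the pole is studied on a variety of 2-jets, with normal coordinates and an auxiliary Euclidean metric. This leads to a tensor identity symmetrized over five indices, from which \eqref{eq:residue} below is extracted by a trace, and then to separate arguments for $\dim M=3$ and $\dim M\ge4$. We parameterize geodesics so that $\omega(\dot\gamma)$ is constant. Then \eqref{eq:residue} can be read off directly, and one eigenvalue argument covers all dimensions. The same form of the equation settles the closed case at once.

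\begin{theorem}\label{thm:closed}
If $d\omega=0$, there is a torsion-free affine connection whose geodesics include all geodesics of $g/\omega$.
\end{theorem}

We turn to connectivity. The next two statements are parts (B) of Theorem 1.5 and Corollary 1.6 of \cite{CMMM}.

\begin{theorem}\label{thm:connect}
Let $M$ be compact and $g$ positive definite, and let the set where $\omega\wedge d\omega\ne0$ be connected and dense. Then from any point to any other there runs a length-minimizing geodesic of $F=g/\omega$ along which $F>0$.
\end{theorem}

\begin{corollary}\label{cor:connect}
If a compact strictly pseudoconvex CR manifold has a pseudo-Einstein contact form of positive Tanaka--Webster scalar curvature, then every pair of its points lies on a chain.
\end{corollary}

Caponio, Giannoni, Masiello and Suhr \cite{CGMS} reproved and extended Theorem \ref{thm:connect}, using Lorentzian causality theory and, alternatively, approximation by Randers metrics; see also \cite{CJM}. We borrow the approximation. We take the limit in the cotangent bundle, where it requires only continuous dependence for ordinary differential equations.

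We do not prove the local statement \cite[Theorem 1.5(A)]{CMMM}, because it is false as stated (Example \ref{ex}). Its CR case, local connectivity by chains, holds by the work of Jacobowitz \cite{Jac} and Koch \cite{Koch}, and is not reproved here.

Section \ref{sec:fermat} contains the proof of Theorem \ref{thm:chains}, and Section \ref{sec:proj} those of Theorems \ref{thm:rigid} and \ref{thm:closed}. Section \ref{sec:cr} recalls the Fefferman metric and deduces the two corollaries. Section \ref{sec:connect} treats connectivity. No result of \cite{CMMM} is used.

\section{A factorization and proof of Theorem \ref{thm:chains}}\label{sec:fermat}

We regard 1-forms and symmetric 2-tensors as linear and quadratic functions on the tangent bundle. For a Lagrangian $L(x,\xi)$ and a curve $x(t)$, let
\[
E(L)=\Bigl(\frac{d}{dt}\frac{\partial L}{\partial\xi^k}-\frac{\partial L}{\partial x^k}\Bigr)dx^k
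\]
be the Euler--Lagrange covector along the curve. For a 1-form $\beta$ we have $E(\beta)=d\beta(\dot x,\cdot)$, so adding a closed form to $L$ does not change $E(L)$.

To a Kropina metric $F=g/\omega$ on $M$ we attach the tensor
\begin{equation}\label{eq:lift}
\widetilde g=g+2\,\omega\,dx^0
\end{equation}
on $M\times\R$. It is a pseudo-Riemannian metric because $g|_H$ is non-degenerate, and its geodesic equation is $E(\widetilde g)=0$.

\begin{theorem}\label{thm:fermat}
Up to parameterization, the geodesics of $F$ are exactly the projections of the null geodesics $\widetilde\gamma=(\gamma,x^0)$ of $\widetilde g$ with $\omega(\dot\gamma)\ne0$. When $\omega(\dot\gamma)=1$, the lift is given by $2\dot x^0=-F(\dot\gamma)$.
\end{theorem}

\begin{proof}
Put $\Phi=F+2\,dx^0$. Then $\widetilde g=\omega\,\Phi$, and so
\begin{equation}\label{eq:factor}
\widetilde g-\Phi=(\omega-1)\,\Phi .
\end{equation}
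Along a null curve with $\omega(\dot\gamma)=1$, both factors on the right vanish. Hence $\widetilde g$ and $\Phi$ have the same first partial derivatives there, and
\[
E(\widetilde g)=E(\Phi)=E(F).
\]
So such a curve is a geodesic of $\widetilde g$ if and only if $\gamma$ is a geodesic of $F$.

Both classes of curves can be put in this form. On a geodesic of $\widetilde g$, the $x^0$-component of $E(\widetilde g)=0$ says that $\omega(\dot\gamma)$ is constant, and we rescale the parameter to make it $1$. A geodesic of $F$ can be parameterized with $\omega(\dot\gamma)=1$, and integrating $2\dot x^0=-F(\dot\gamma)$ gives its null lift.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chains}]
In a local trivialization, the Fefferman metric has the form \eqref{eq:lift} with $\omega=\theta$, and $g|_H$ is the Levi form; see \eqref{eq:G}. By Definition \ref{def:chain} and Theorem \ref{thm:fermat}, the chains are the geodesics of $g/\theta$. The global metric is obtained by adding a closed form; see \eqref{eq:global}.
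\end{proof}

\section{The geodesic equation and proof of Theorems \ref{thm:rigid} and \ref{thm:closed}}\label{sec:proj}

Define a bundle map $B\colon TM\to H$ by
\begin{equation}\label{eq:B}
2g(B\xi,v)=d\omega(\xi,v)\qquad\text{for all } v\in H .
\end{equation}
Note that $B|_H\ne0$ exactly at the points where $\omega\wedge d\omega\ne0$. The following lemma is a form of the classical expression for the Kropina spray (see e.g.\ \cite{YO}), with the regular terms left uncomputed.

\begin{lemma}\label{lem:ode}
In local coordinates, the geodesics of $F$ with $\omega(\dot x)$ constant satisfy
\begin{equation}\label{eq:ode}
\ddot x=a(\dot x),\qquad a(\xi)=\frac{g(\xi,\xi)}{\omega(\xi)}\,B\xi+Q(\xi),
\end{equation}
where $Q$ is a vector-valued quadratic form depending on $x$.
\end{lemma}

\begin{proof}
By homogeneity we may take $\omega(\dot x)=1$. For the null lift, the $M$-components of $E(\widetilde g)=0$ read
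\[
E(g)+2\ddot x^0\,\omega+2\dot x^0\,d\omega(\dot x,\cdot)=0 .
\]
Restricting to $H$ and using $2\dot x^0=-F(\dot x)$, we obtain the system
\begin{equation}\label{eq:system}
\frac{d}{dt}\,\omega(\dot x)=0,\qquad E(g)|_H=2F(\dot x)\,g(B\dot x,\cdot)|_H .
\end{equation}
Up to terms quadratic in $\dot x$, the left-hand sides are $\omega(\ddot x)$ and $2g(\ddot x,\cdot)|_H$. The linear map $\eta\mapsto(\omega(\eta),\,g(\eta,\cdot)|_H)$ is invertible, since $g|_H$ is non-degenerate. As $\omega(B\dot x)=0$, solving for $\ddot x$ gives \eqref{eq:ode}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Hats denote the objects attached to $\widehat F$. In the first two steps we work at a point $p$ where $\omega\wedge d\omega\ne0$. The set
\[
\mathcal O=\{\xi\in H_p:\ g(\xi,\xi)\ne0,\ B\xi\ne0\}
\]
is open and dense in $H_p$. For $\xi\in\mathcal O$ the vectors $\xi$ and $B\xi$ are linearly independent, because $g(B\xi,\xi)=0$ by \eqref{eq:B}.

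\smallskip
\textit{Step 1: $\widehat H=H$.}
Two parameterizations of a curve with the same velocity $\xi\neq0$ at $p$ have accelerations that differ by a multiple of $\xi$. Applied to the common geodesics, this gives
\[
\xi\wedge\bigl(a(\xi)-\widehat a(\xi)\bigr)=0
\]
on an open subset of $T_pM$, hence as an identity of rational functions. If $\widehat H_p\ne H_p$, choose $\xi_0\in\mathcal O\setminus\widehat H_p$. Multiplying the identity by $\omega(\xi)$ and letting $\xi\to\xi_0$ yields $g(\xi_0,\xi_0)\,\xi_0\wedge B\xi_0=0$, a contradiction.

Thus $\widehat H=H$ on a dense set, and so everywhere. Multiplying $\widehat g$ and $\widehat\omega$ by the same function, we assume from now on that $\widehat\omega=\omega$.

\smallskip
\textit{Step 2: $\widehat g|_H$ is a multiple of $g|_H$.}
The two parameterizations now coincide, so $a=\widehat a$. Multiplying by $\omega(\xi)$ and restricting to $H_p$, we get
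\begin{equation}\label{eq:residue}
g(\xi,\xi)\,B\xi=\widehat g(\xi,\xi)\,\widehat B\xi .
\end{equation}
For $\xi\in\mathcal O$ put $\lambda(\xi)=\widehat g(\xi,\xi)/g(\xi,\xi)$. By \eqref{eq:residue} and \eqref{eq:B},
\[
\widehat g(B\xi,v)=\lambda(\xi)\,\widehat g(\widehat B\xi,v)=\lambda(\xi)\,g(B\xi,v)\qquad\text{for all }v\in H_p .
\]
So $\lambda(\xi)$ is an eigenvalue of the endomorphism $(g|_H)^{-1}\widehat g|_H$ of $H_p$, with eigenvector $B\xi\neq0$. There are only finitely many eigenvalues, so the continuous function $\lambda$ is constant on some open subset of $H_p$. For this constant, the quadratic form $\widehat g-\lambda g$ vanishes on that subset, hence on $H_p$.

By density, $\widehat g|_H=f\,g|_H$ on all of $M$, with a smooth nowhere vanishing function $f$. Therefore $\widehat g-fg=\omega\beta$ for a 1-form $\beta$, that is, $\widehat F=fF+\beta$.

\smallskip
\textit{Step 3: $df=0$ and $d\beta=0$.}
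This step parallels Weyl's theorem \cite{Weyl} that conformal and projectively equivalent metrics are homothetic. Take any $p\in M$ and $v\in T_pM$, and write $\partial_v$ for the derivative with respect to $\xi$ in the direction $v$. On a common geodesic with velocity $\xi$ at $p$, the product rule gives
\begin{equation}\label{eq:weyl}
0=\bigl(E(\widehat F)-fE(F)\bigr)(v)=df(\xi)\,\partial_vF(\xi)-F(\xi)\,df(v)+d\beta(\xi,v).
\end{equation}
This holds on an open set of $\xi$, so we may apply $\partial_v$ to it. Since $d\beta(v,v)=0$, the result is
\[
df(\xi)\,\partial_v^2F(\xi)=0 .
\]
Choose $v\in H_p$ with $g(v,v)\ne0$. Then $\partial_v^2F(\xi)=2g(v,v)/\omega(\xi)\ne0$, so $df_p=0$. Now \eqref{eq:weyl}, for arbitrary $v$, gives $d\beta_p=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
If $d\omega=0$, then $B=0$ and \eqref{eq:ode} reads $\ddot x=Q(\dot x)$. This equation is equivalent to \eqref{eq:system}, which does not depend on coordinates. Being quadratic in $\dot x$, it is the geodesic equation of a torsion-free connection on $M$.
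\end{proof}

\section{The Kropina metric of a CR manifold}\label{sec:cr}

\subsection{Definition of chains}
Let $(M,H,J)$ be a non-degenerate CR manifold of dimension $2n+1$, with contact form $\theta$. Choose a local admissible coframe $(\theta,\theta^a,\theta^{\bar a})$, so that $d\theta=ih_{a\bar b}\,\theta^a\wedge\theta^{\bar b}$. The tensor $h=h_{a\bar b}\,\theta^a\theta^{\bar b}$ restricts on $H$ to the Levi form $d\theta(\cdot,J\cdot)$, up to a universal constant. Let $\varphi_a{}^b$ and $R$ be the connection forms and the scalar curvature of the Tanaka--Webster connection.

The coframe trivializes the circle bundle associated with the canonical bundle of $M$. Let $s$ be the angle on the fiber, and put $x^0=s/(n+2)$. The \textit{Fefferman metric} \cite{Fef,Lee1} on this circle bundle is
\begin{equation}\label{eq:G}
G=g+2\,\theta\,dx^0,\qquad
g=h-\frac{2}{n+2}\,\theta\Bigl(\operatorname{Im}\varphi_a{}^a+\frac{R}{2(n+1)}\,\theta\Bigr).
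\end{equation}
It does not depend on the coframe, and its conformal class does not depend on $\theta$ \cite{Lee1}.

\begin{definition}\label{def:chain}
A \textit{chain} is the projection $\gamma$ to $M$ of a null geodesic of $G$ that is not orthogonal to the fibers, that is, one with $\theta(\dot\gamma)\ne0$.
\end{definition}

\subsection{Local and global formulas}
The Kropina metric of Theorem \ref{thm:chains} is therefore
\begin{equation}\label{eq:Ftheta}
F=\frac{h}{\theta}-\frac{2}{n+2}\Bigl(\operatorname{Im}\varphi_a{}^a+\frac{R}{2(n+1)}\,\theta\Bigr).
\end{equation}
Only the term $\operatorname{Im}\varphi_a{}^a$ depends on the coframe. Its differential is a global 2-form representing a non-zero multiple of $c_1(T^{1,0}M)$. If this real class vanishes, the 2-form equals $d\mu$ for a global 1-form $\mu$, and
\begin{equation}\label{eq:global}
\frac{h}{\theta}-\frac{2}{n+2}\Bigl(\mu+\frac{R}{2(n+1)}\,\theta\Bigr)
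\end{equation}
is a global Kropina metric that differs from \eqref{eq:Ftheta} by a closed form.

The form $\theta$ is \textit{pseudo-Einstein} precisely when $\operatorname{Im}\varphi_a{}^a+\frac Rn\theta$ is closed; see \cite[Lemma 4.1]{Lee2}, and \cite{CY} for $n=1$. We may then take $\mu=-\frac Rn\theta$, and \eqref{eq:global} becomes
\begin{equation}\label{eq:pE}
\frac1\theta\Bigl(h+\frac{R}{n(n+1)}\,\theta^2\Bigr).
\end{equation}

\subsection{Proof of the corollaries}
We deduce them as in \cite{CMMM}.

\begin{proof}[Proof of Corollary \ref{cor:cr}]
Apply Theorem \ref{thm:rigid} to the local metrics \eqref{eq:Ftheta} of the two structures. It gives $\widehat H=H$, so we may use the same $\theta$ for both. Comparing the numerators of $\widehat F=cF+\beta$ on $H$, we find $d\theta(\cdot,\widehat J\cdot)=c\,d\theta(\cdot,J\cdot)$. Hence $\widehat J=cJ$ and $c^2=1$. The sign is the same everywhere because $M$ is connected.
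\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:connect}]
The numerator in \eqref{eq:pE} is positive definite, and $\theta\wedge d\theta$ vanishes nowhere. So Theorem \ref{thm:connect} applies.
\end{proof}

\section{A limit of Randers metrics and proof of Theorem \ref{thm:connect}}\label{sec:connect}

In this section $g$ is positive definite. We set $F(0)=0$ and $F=+\infty$ on the non-zero vectors of $H$. The \textit{length} $\int F(\dot c)\,dt$ is then defined for every absolutely continuous curve with $\omega(\dot c)\ge0$ almost everywhere. Let $d(p,q)$ be the infimum of the lengths of such curves from $p$ to $q$.

That $d$ is finite is a variant of the Chow--Rashevskii theorem. We prove it directly, by the familiar device of small loops.

\begin{lemma}\label{lem:finite}
If the set $S$ where $\omega\wedge d\omega\ne0$ is connected and dense, then $d(p,q)<\infty$ for all $p,q\in M$.
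\end{lemma}

\begin{proof}
Write $p\prec q$ if a piecewise smooth curve with $\omega(\dot c)>0$ runs from $p$ to $q$. Such a curve has finite length. The relation is transitive. It is also open in $M\times M$, because the endpoints can be moved by a $C^1$-small perturbation.

We claim that $p\prec p$ for $p\in S$. In a chart centered at $p$, write
\[
\omega_x(\xi)=\omega_p(\xi)+b(x,\xi)+O(|x|^2|\xi|),
\]
with $b$ bilinear. Let $\sigma\colon[0,1]\to H_p$ be a circle starting at $0$, in a plane on which $d\omega_p\ne0$. By Stokes' theorem we can orient it so that $m=\int_0^1b(\sigma,\dot\sigma)\,dt>0$. Fix a vector $e$ with $\omega_p(e)=1$, and put
\[
c(t)=\varepsilon\,\sigma(t)+\varepsilon^2\Bigl(mt-\int_0^tb(\sigma,\dot\sigma)\Bigr)e .
\]
This is a loop at $p$ with $\omega(\dot c)=\varepsilon^2m+O(\varepsilon^3)$, which proves the claim.

Hence $p\prec q\prec p$ defines an equivalence relation on $S$ with open classes, and there is only one class. Finally, for arbitrary $p,q\in M$, the non-empty open sets $\{x:p\prec x\}$ and $\{x:x\prec q\}$ both meet $S$. So $p\prec q$.
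\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:connect}]
Let $p\ne q$. Define $W$ by $\omega=2g(W,\cdot)$, and multiply $g$ and $\omega$ by the same positive function so that $|W|=1$. In the half-space $\omega\ge0$, the set $F\le1$ is the ball $|\xi-W|\le1$. For $r>1$, the larger ball $|\xi-W|\le r$ has $0$ in its interior, so it is the unit ball of a Finsler (Randers) metric $F_r$, with $F_r\le F$ on that half-space. The dual norm of $F_r$ is
\[
\mathcal H_r(P)=P(W)+r|P|,\qquad P\in T^*M\setminus0 .
\]
The unit speed geodesics of $F_r$ are the projections of the Hamiltonian trajectories of $\mathcal H_r$. The function $\mathcal H_r$ is smooth in $(r,P)$, \textit{including at $r=1$}. Its flow commutes with positive dilations of the fibers and is therefore complete, as $M$ is compact.

By the Hopf--Rinow theorem \cite[\S6.6]{BCS}, any two points of a compact Finsler manifold are joined by a minimizing geodesic. So for each $r>1$ there is a covector $P_r\in T_p^*M$ with $|P_r|=1$ whose $\mathcal H_r$-trajectory arrives over $q$ at a time $T_r\le d(p,q)$. By Lemma \ref{lem:finite}, $(P_r,T_r)$ converges along some sequence $r\to1$. The limit is the initial covector and the duration of a trajectory $P(t)$ of $\mathcal H_1$, whose projection $\gamma$ runs from $p$ to $q$ in a time $T\le d(p,q)$.

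Hamilton's equation $\dot\gamma=W+P^\sharp/|P|$ gives
\[
|\dot\gamma|^2=\omega(\dot\gamma)=\frac{2\,\mathcal H_1(P)}{|P|} .
\]
The conserved quantity $\mathcal H_1(P)$ is not zero, since $\gamma$ is not constant. Hence $\omega(\dot\gamma)>0$ and $F(\dot\gamma)=1$ at all times. Thus $\gamma$ has length $T\le d(p,q)$ and is minimizing. All $C^1$-small variations of $\gamma$ keep $\omega>0$, so $\gamma$ satisfies the Euler--Lagrange equation.
\end{proof}

Part (A) of \cite[Theorem 1.5]{CMMM} asserts that, for positive definite $g$, a point where $\omega\wedge d\omega\neq0$ is joined by a geodesic to every point of some neighborhood. The following example shows that this can fail.

\begin{example}\label{ex}
On $\{x^2+y^2<4\}\subset\R^4$, with coordinates $(x,y,z,w)$, let
\[
\omega=dz+x\,dy-y\,dx,\qquad g=dx^2+dy^2+dw^2+\omega\,dz .
\]
Then $g$ is positive definite and $\omega\wedge d\omega$ vanishes nowhere. The metric $g/\omega$ has the same geodesics as $F_0=(dx^2+dy^2+dw^2)/\omega$. Parameterize a geodesic so that $\omega(\dot\gamma)=1$. The Euler--Lagrange equations of the lift \eqref{eq:lift} of $F_0$ show that $\kappa=F_0(\dot\gamma)=\dot x^2+\dot y^2+\dot w^2$ is constant, and that $\ddot x=-\kappa\dot y$ and $\ddot y=\kappa\dot x$. Therefore
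\[
\frac{d}{dt}\bigl(\kappa z-x\dot x-y\dot y\bigr)=\kappa\,\omega(\dot\gamma)-\dot x^2-\dot y^2=\dot w^2 .
\]
The function in parentheses vanishes on the $w$-axis. So a geodesic with both ends on this axis has $\dot w\equiv0$. Hence no geodesic, minimizing or not, joins the origin to any other point of the axis.
\end{example}

\begin{thebibliography}{99}

\bibitem{BCS} D. Bao, S.-S. Chern and Z. Shen, \textit{An Introduction to Riemann--Finsler Geometry}, Grad. Texts in Math. 200, Springer, 2000.

\bibitem{CZ} A. \v{C}ap and V. \v{Z}\'adn\'ik, \textit{On the geometry of chains}, J. Differential Geom. 82 (2009), 1--33.

\bibitem{CGMS} E. Caponio, F. Giannoni, A. Masiello and S. Suhr, \textit{Connecting and closed geodesics of a Kropina metric}, arXiv:2103.16912.

\bibitem{CJM} E. Caponio, M. A. Javaloyes and A. Masiello, \textit{Multiple connecting geodesics of a Randers--Kropina metric via homotopy theory for solutions of an affine control system}, Topol. Methods Nonlinear Anal. 61 (2023), 527--547; corrigendum, ibid. 65 (2025), 829--836; arXiv:2409.19596.

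\bibitem{CJS} E. Caponio, M. A. Javaloyes and M. S\'anchez, \textit{Wind Finslerian structures: from Zermelo's navigation to the causality of spacetimes}, arXiv:1407.5494.

\bibitem{CY} J. S. Case and P. Yang, \textit{A Paneitz-type operator for CR pluriharmonic functions}, Bull. Inst. Math. Acad. Sin. (N.S.) 8 (2013), 285--322.

\bibitem{Cheng} J.-H. Cheng, \textit{Chain-preserving diffeomorphisms and CR equivalence}, Proc. Amer. Math. Soc. 103 (1988), 75--80.

\bibitem{CMMM} J.-H. Cheng, T. Marugame, V. S. Matveev and R. Montgomery, \textit{Chains in CR geometry as geodesics of a Kropina metric}, Adv. Math. 350 (2019), 973--999; arXiv:1806.01877.

\bibitem{Fef} C. Fefferman, \textit{Monge--Amp\`ere equations, the Bergman kernel, and geometry of pseudoconvex domains}, Ann. of Math. 103 (1976), 395--416.

\bibitem{Jac} H. Jacobowitz, \textit{Chains in CR geometry}, J. Differential Geom. 21 (1985), 163--194.

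\bibitem{Koch} L. K. Koch, \textit{Chains on CR manifolds and Lorentz geometry}, Trans. Amer. Math. Soc. 307 (1988), 827--841.

\bibitem{Lee1} J. M. Lee, \textit{The Fefferman metric and pseudohermitian invariants}, Trans. Amer. Math. Soc. 296 (1986), 411--429.

\bibitem{Lee2} J. M. Lee, \textit{Pseudo-Einstein structures on CR manifolds}, Amer. J. Math. 110 (1988), 157--178.

\bibitem{MFMZ} T. Ma, K. J. Flood, V. S. Matveev and V. \v{Z}\'adn\'ik, \textit{Canonical curves and Kropina metrics in Lagrangian contact geometry}, arXiv:2301.09907.

\bibitem{Per} V. Perlick, \textit{On Fermat's principle in general relativity. I. The general case}, Classical Quantum Gravity 7 (1990), 1319--1331.

\bibitem{Weyl} H. Weyl, \textit{Zur Infinitesimalgeometrie: Einordnung der projektiven und der konformen Auffassung}, Nachr. Ges. Wiss. G\"ottingen (1921), 99--112.

\bibitem{YO} R. Yoshikawa and K. Okubo, \textit{Kropina spaces of constant curvature II}, arXiv:1110.5128.

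\end{thebibliography}

\end{document}
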